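\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Inverse scattering at a single energy]
{Generalized scattering matrix at a single energy and inverse scattering
on surfaces with a cusp}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Isozaki, Kurylev and Lassas proved that an asymptotically hyperbolic surface
with conical singularities is determined by the generalized S-matrix of one
cusp, given at all energies. We show that a single energy suffices. The inverse
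problem needs no asymptotic structure away from the observed cusp: any complete
surface, with countably many singular points allowed, is determined up to
isometry by a Green function of the Helmholtz equation at one non-zero energy,
known on an arbitrarily small open set. The proof rests on a local continuation
theorem for Schr\"odinger operators in two dimensions.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Assumptions on the surface}
By a \emph{surface} we mean a connected smooth $2$-manifold $M$ without
boundary, with a smooth Riemannian metric $g$. It may be incomplete,
non-orientable or of infinite topological type. Its metric completion is
denoted by $\overline M$. We use two conditions.

\medskip\noindent
{\bf (H-1)} \emph{The set $\overline M\setminus M$ is at most countable.}

\medskip\noindent
{\bf (H-2)} \emph{$M$ contains a cusp, that is, an open set
$\mathcal C=(\R/2\pi r_1\Z)\times(1,\infty)$ on which $g=y^{-2}(dx^2+dy^2)$.}

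\medskip
The surfaces $\mathcal M$ studied in \cite{IKL} will be said to be of
\emph{class} (A). They are orientable and consist of a compact part and finitely
many ends, of which at least one is a cusp. Every other end is either a cusp or
a \emph{regular end} $(\R/2\pi r_j\Z)\times(0,1)$, on which
\begin{gather*}
g=y^{-2}(dx^2+dy^2+a_1dx^2+a_2\,dx\,dy+a_3dy^2),\\
|\p_x^\alpha(y\p_y)^na_i|\le C_{\alpha n}(1+|\log y|)^{-n-1-\epsilon_0}
\end{gather*}
for some $\epsilon_0>0$. The metric is smooth outside a finite set
$\mathcal M_{sing}$. Around $p\in\mathcal M_{sing}$ there are polar coordinates
in which
\begin{equation}\label{cone}
g=dr^2+C_pr^2(1+h_p(r,\theta))\,d\theta^2,\qquad 0<C_p\ne1,
\end{equation}
where $h_p\to0$ uniformly as $r\to0$. Thus
$M=\mathcal M\setminus\mathcal M_{sing}$ satisfies (H-1) and (H-2), and
$\overline M=\mathcal M$.

\subsection{The generalized S-matrix}
For $q\in C^\infty(M;\C)$ put $Lu=(-\Delta_gu+qu)\,dA$, where $dA$ is the area
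density. We regard $Lu$, and all source terms, as densities, and write
$\langle u,f\rangle=\int uf$. A \emph{Green operator} for $L$ is a continuous
linear map $G$ from $C_0^\infty$ densities to smooth functions such that
\[
LGf=f,\qquad \langle Gf,h\rangle=\langle Gh,f\rangle .
\]
No condition at infinity is part of this definition.

Assume (H-2), and let $q=-E$ with $E=\frac14+k^2$, $k\in\C\setminus\{0\}$. In
$\mathcal C$ the equation $Lu=0$ has the solutions
$\phi_0^{in}=y^{1/2-ik}$, $\phi_0^{out}=y^{1/2+ik}$ and, for $n\ne0$,
\[
\phi_n^{in}=e^{inx/r_1}y^{1/2}I_{-ik}(|n|y/r_1),\qquad
\phi_n^{out}=e^{inx/r_1}y^{1/2}K_{ik}(|n|y/r_1).
\]
We call $G$ \emph{outgoing} if every $Gf$ has the form
$\sum_m b_m\phi_m^{out}$ for large $y$. Take $\chi=\chi(y)$ smooth, with
$\chi=0$ for $y<2$ and $\chi=1$ for $y>3$, and extend it by zero. Then
$h_n=L(\chi\phi_n^{in})$ has compact support, and the expansion
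\begin{equation}\label{Sdef}
\chi\phi_n^{in}-Gh_n=\phi_n^{in}-\sum_m S_{mn}\,\phi_m^{out},\qquad y>3,
\end{equation}
defines the \emph{generalized S-matrix} ${\bf S}(k)=(S_{mn})$ of the cusp.

Let $H$ be the Friedrichs extension of $-\Delta_g-\frac14$ and
$R(z)=(H-z)^{-1}$. On any surface with a cusp, $R(k^2)$ gives an outgoing Green
operator if $\operatorname{Im}k>0$ and $k^2\notin\sigma(H)$. Indeed, $H$ is
real and self-adjoint, and no $\phi_n^{in}$ is square integrable. In class (A)
the limits $R(k^2\pm i0)$ exist for $k>0$, $k^2\notin\sigma_p(H)$
\cite[Theorem 3.7]{IKL}. Passing to the limit in each Fourier mode, we see that
$R(k^2+i0)$ is outgoing. With this choice, ${\bf S}(k)$ is the matrix of the
operator ${\bf S}_{11}(k)$ of \cite[\S4]{IKL}.

To compare two such matrices we write both cusps with the same $r_1$, as in
\cite{IKL}. This only normalizes the coordinates, since
$(x,y)\mapsto(tx,ty)$ changes $r_1$ at will.

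\subsection{Earlier work}
The main theorem of \cite{IKL} says that ${\bf S}(k)$, given for \emph{all}
$k>0$, determines a surface of class (A). Isozaki and Lassas \cite{IL} extended
this to all dimensions and to ends of many growth rates. S\'a Barreto \cite{SB}
treated smooth asymptotically hyperbolic manifolds without assuming that an end
is known. These results use the wave equation, and therefore need a continuum
of energies.

At a fixed energy, the scattering matrix is known to give the Taylor series of
an asymptotically hyperbolic metric at infinity \cite{JS}, the metric of an
asymptotically hyperbolic Liouville surface \cite{DKN}, and a rapidly decaying
potential on certain given surfaces with Euclidean ends \cite{GST}. Building on
Bukhgeim's work \cite{Bu}, Guillarmou and Tzou \cite{GT} recovered a potential
on a given compact surface from partial boundary data, and Imanuvilov, Uhlmann
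and Yamamoto \cite{IUY} treated unknown metrics on planar domains.

The result closest to ours is due to C\^arstea, Liimatainen and Tzou
\cite{CLT}. They show that the Dirichlet-to-Neumann map of a Schr\"odinger
operator on the whole boundary of a smooth compact surface determines the
surface and the potential up to conformal equivalence. This settles the single
energy problem in class (A) when there is just one end and no singular point.
It does not apply if there is a second end or a conical point. Recently, the
smooth Calder\'on problem on compact manifolds of dimension at least three was
solved in the preprints \cite{OA}, for the metric at zero energy, and
\cite{CJLT}, for a potential when the metric is given.

\subsection{Main results}
Our first theorem replaces all energies by one in \cite[Theorem 1.1]{IKL}.

\begin{theorem}\label{T1}
Let $\mathcal M^{(1)},\mathcal M^{(2)}$ be of class {\rm(A)}, each with a
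distinguished cusp. Suppose that ${\bf S}^{(1)}(k)={\bf S}^{(2)}(k)$ for one
$k>0$ with $k^2\notin\sigma_p(H^{(1)})\cup\sigma_p(H^{(2)})$. Then the identity
map of the cusp extends to a homeomorphism
$\Phi:\mathcal M^{(1)}\to\mathcal M^{(2)}$ with the following properties.
\begin{enumerate}
\item $\Phi(\mathcal M^{(1)}_{sing})=\mathcal M^{(2)}_{sing}$, and $\Phi$ is a
Riemannian isometry outside these sets.
\item For $p\in\mathcal M^{(1)}_{sing}$ we have $C_p^{(1)}=C^{(2)}_{\Phi(p)}$
and $h^{(1)}_p(r,\theta)=h^{(2)}_{\Phi(p)}(r,\beta\pm\theta)$ for some $\beta$.
The sign is $+$ if the polar coordinates are oriented as the cusp is.
\end{enumerate}
\end{theorem}

The same improvement holds for \cite[Theorem 1.2]{IKL}.

\begin{theorem}\label{T2}
Suppose that two surfaces of class {\rm(A)} have a regular end in common, with
the same coordinates and metric. Suppose that the diagonal entries of their
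physical S-matrices for this end agree at one $k>0$. Then the identity map of
the end extends to a homeomorphism satisfying {\rm(1)} and {\rm(2)}.
\end{theorem}

Both theorems come from a statement in which the ends, the topology and the
form of the singularities are unrestricted. Let $G_j$ be Green operators on
surfaces $M_j$. A diffeomorphism $\Phi:U_1\to U_2$ between non-empty connected
open sets $U_j\subset M_j$ is called a \emph{matching} if
\[
G_1f=(G_2\Phi_*f)\circ\Phi\quad\text{on }U_1,\qquad f\in C_0^\infty(U_1).
\]
In other words, the two Green functions agree on $U_1\times U_1$ under $\Phi$.

\begin{theorem}\label{T3}
Let $M_1,M_2$ satisfy {\rm(H-1)}, let $E\in\C\setminus\{0\}$, and let $G_j$ be
any Green operators for $-\Delta_{g_j}-E$. Then every matching extends to an
isometry $\Phi:\overline M_1\to\overline M_2$ of metric spaces, which is a
Riemannian isometry on $M_1\cap\Phi^{-1}(M_2)$.

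In particular, $\overline M_1$ and $\overline M_2$ are isometric if both
surfaces satisfy {\rm(H-2)}, the $G_j$ are outgoing, and
${\bf S}^{(1)}(k)={\bf S}^{(2)}(k)$ for one $k\in\C\setminus\{0,\pm i/2\}$.
\end{theorem}

The energy $E=0$ has to be excluded, because $L$ and $G$ are then unchanged by
a conformal change of metric. Some condition such as (H-1) is also needed,
because a Green operator restricts to the complement of a closed disc. With no
condition at all, the following remains true.

\begin{theorem}\label{T4}
Let $M_1,M_2$ be any surfaces, $q_j\in C^\infty(M_j;\C)$, and let $G_j$ be
Green operators for $L_j=(-\Delta_{g_j}+q_j)\,dA_j$. Every matching extends to
a matching $\Phi:\Omega_1\to\Omega_2$ whose graph is closed in
$M_1\times M_2$. The map $\Phi$ is conformal, and
$\Phi^*(q_2\,dA_2)=q_1\,dA_1$.
\end{theorem}

We label points by the values of solutions with remote sources, as in
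\cite{LU,LLS}, and enlarge the matched region across a point of its boundary.
For smooth coefficients this scheme was carried out in \cite{OA} and then in
\cite{CJLT}, by continuing a mixed Green kernel and using it to transfer local
solutions from one manifold to the other. Our operator $T$ in \S4 is a transfer
of this kind, and Lemma \ref{jets} and the argument of \S5.1 have counterparts
in \cite{OA}.

The central step is to show that the transfer is pointwise. In those papers
this is done by estimates on shrinking spheres, in dimension at least three. We
use a different, two-dimensional argument. We bound $Tu$ on an arc by the
values of $u$ on a slit annulus $N$. Runge's theorem provides harmonic weights
which are negligible on $N$ and arbitrary near its centre. A functional that is
bounded for all these weights must be a point evaluation
(Proposition \ref{point}), a fact reminiscent of the
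Gleason--Kahane--\.Zelazko theorem. The first order system with holomorphic
phases in \S3 is that of \cite{Bu}, but we use no stationary phase.

In \S2 we pass from scattering data to Green operators. The weighted estimates
are in \S3, and the local continuation is in \S4. The theorems are proved in
\S5. We write $B_r=\{z\in\C:|z|<r\}$, and $\p,\db$ are the Cauchy--Riemann
operators.

\section{Green operators and scattering data}

\subsection{Solutions with remote sources}
By transposition, a Green operator acts on compactly supported distributions
$\nu$. It satisfies $LG\nu=\nu$ and $GL\nu=\nu$. By elliptic regularity and the
closed graph theorem it maps $L^2_{comp}$ continuously to $L^2_{loc}$.

We use interior elliptic estimates and unique continuation freely. We also need
the classical propagation of smallness, which follows from Carleman estimates
(see \cite{LL}). Let $W$ be open and connected, $U\Subset W$ open and
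non-empty, and $K\subset W$ compact. Then there are $C$, $\theta\in(0,1)$ and a
compact $K'\subset W$ such that
\begin{equation}\label{small}
\|v\|_{L^2(K)}\le C\|v\|_{L^2(U)}^\theta\|v\|_{L^2(K')}^{1-\theta}
\qquad\text{if }Lv=0\text{ in }W.
\end{equation}

\begin{lemma}\label{jets}
Let $U$ be open and non-empty. Let $\nu$ be a distribution with finite support
which annihilates $Gf$ for all $f\in C_0^\infty(U)$. If $\nu$ has order at most
$1$, then $\nu=0$. If $\nu$ has order at most $2$ and is supported at one point
$p$, it is a multiple of $u\mapsto(Lu)(p)$. In particular, the values and
differentials of $Gf$ at finitely many points can be prescribed arbitrarily.
\end{lemma}

\begin{proof}
By symmetry $G\nu=0$ in $U$. The complement of $\operatorname{supp}\nu$ is
connected, so unique continuation shows that $G\nu$ is supported in
$\operatorname{supp}\nu$. If $G\nu$ is non-zero and of order $m$ at a point,
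then $\nu=LG\nu$ has order $m+2$ there. This gives the first two assertions,
and the last follows by finite-dimensional duality.
\end{proof}

\subsection{Data at a cusp}

\begin{lemma}\label{cusp}
If $G_1,G_2$ are outgoing and ${\bf S}^{(1)}(k)={\bf S}^{(2)}(k)$, then the
identity map of $\mathcal C$ is a matching.
\end{lemma}

\begin{proof}
The function $G_1h_n-G_2h_n$ solves the homogeneous equation in $\mathcal C$,
and vanishes for $y>3$ by \eqref{Sdef}. Hence it vanishes in $\mathcal C$. For
$f\in C_0^\infty(\mathcal C)$, the function $v=G_1f-G_2f$ is a solution in
$\mathcal C$ of the form $\sum b_m\phi_m^{out}$, and
\[
\langle v,h_n\rangle=\langle G_1h_n-G_2h_n,f\rangle=0.
\]
By Green's formula, $\langle v,h_n\rangle=-2\pi r_1W_nb_{-n}$, where $W_n$ is
the Wronskian of the radial factors of $\phi_n^{out}$ and $\phi_n^{in}$. Since
$W_0=-2ik$ and $W_n=1$ for $n\ne0$, we get $v=0$.
\end{proof}

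\subsection{Data at a regular end}
This subsection is needed only for Theorem \ref{T2}. We recall some facts from
\cite[\S\S3.4--3.7]{IKL}, which are proved in \cite{IK}. There $H$ is
conjugated by a positive function. On each end this function depends only on
the metric of that end, so the conjugation does not affect the argument.

Fix a regular end and $k>0$. There are then no positive eigenvalues. Write
$u\simeq v$ if
$(\log R)^{-1}\int_{1/R}^{1/2}\|u-v\|^2_{L^2(dx)}\,y^{-2}dy\to0$ on this end as
$R\to\infty$. For $f$ in the Besov space $\mathcal B\supset C_0^\infty$ of
\cite{IKL},
\begin{gather*}
R(k^2\pm i0)f\simeq\omega_\pm\, y^{1/2\mp ik}\mathcal F^{\pm}f,\qquad
\mathcal F^\pm=\mathcal F_0^\pm\big(\chi_0+V_0R(k^2\pm i0)\big),\\
\widehat S=J+\frac{\pi i}{k}\,\mathcal F^+V_0^*(\mathcal F_0^-)^* .
\end{gather*}
Here $\widehat S$ is the diagonal entry of the physical S-matrix. The constants
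$\omega_\pm$, the operators $J,\mathcal F_0^\pm$, the cut-off $\chi_0$ and the
differential operator $V_0$ depend only on the end. The last two are supported
in the end, and $V_0^*(\mathcal F_0^-)^*$ takes values in $\mathcal B$.
Finally, a solution of $(H-k^2)u=0$ on the end with $u\simeq0$ vanishes there
\cite[Ch.~2, Theorem 3.1 and Ch.~3, Theorem 3.6]{IK}.

\begin{lemma}\label{reg}
Under the assumptions of Theorem \ref{T2}, the identity map of the common end
is a matching for the Green operators $R^{(j)}(k^2-i0)$.
\end{lemma}

\begin{proof}
For $\psi\in L^2(dx)$ and $u_0=(\mathcal F_0^-)^*\psi$ we have
$(\mathcal F^-)^*\psi=\chi_0u_0+R(k^2+i0)V_0^*u_0$. On the end, the difference
of these functions for the two surfaces solves the homogeneous equation. It is
$\simeq0$ because $\widehat S^{(1)}=\widehat S^{(2)}$, so it vanishes there. By
duality, $\mathcal F^-f$ is the same for both surfaces when $f\in C_0^\infty$
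is supported in the end. Then $R^{(1)}(k^2-i0)f-R^{(2)}(k^2-i0)f$ is a solution
on the end which is $\simeq0$, and it vanishes too.
\end{proof}

\section{Harmonic weights and point evaluations}

In this section $V$ is smooth on $\overline B_{2\rho}$, and
\begin{equation}\label{rho}
4\rho\max(1,\sup|V|)\le 1/100 .
\end{equation}
A \emph{solution} is a solution of $\p\db u=Vu$. We denote by $\mathcal N$ the
space of solutions on $B_{2\rho}$, and put $[u]=\max(|u|,|\db u|)$.

\subsection{Estimates uniform in the weight}
Let $D\subset B_{2\rho}$ be open and $F$ holomorphic in $D$. Put
\[
\psi_F(u)=(e^{-F}u,\ e^{-\bar F}\db u).
\]
We use the maximum norm on $\C^2$, so that $|\psi_F(u)|=e^{-\re F}[u]$. The
equation $(\p\db-V)u=h$ is equivalent to the following system for
$\psi=\psi_F(u)$:
\begin{equation}\label{sys}
\db\psi_1=e^{\bar F-F}\psi_2,\qquad
\p\psi_2=Ve^{F-\bar F}\psi_1+e^{-\bar F}h .
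\end{equation}
The Cauchy transforms $\db^{-1}$ and $\p^{-1}$ over $D$ have kernels
$1/\pi(z-\zeta)$ and $1/\pi(\bar z-\bar\zeta)$. They map $L^\infty(D)$ to
$C(\overline D)$ with norm at most $4\rho$. Since $|e^{\bar F-F}|=1$, the
operator
\[
A_F\psi=\big(\db^{-1}(e^{\bar F-F}\psi_2),\ \p^{-1}(Ve^{F-\bar F}\psi_1)\big)
\]
has norm at most $1/100$ on $L^\infty(D;\C^2)$, \emph{for every} $F$.

\begin{lemma}\label{wt}
\begin{enumerate}
\item If $u$ is a solution in $D$ with $\psi_F(u)$ bounded, then
$(1-A_F)\psi_F(u)=(\alpha_1,\alpha_2)$ with $\alpha_1,\bar\alpha_2$
holomorphic.
\item For each standard basis vector $e_j$ of $\C^2$ there is a solution $u$ in
$D$ with $|\psi_F(u)-e_j|\le1/99$.
\item If $h$ is smooth and $|h|\le e^{\re F}$, there is $s$ with
$(\p\db-V)s=h$ and $[s]\le e^{\re F}$ in $D$.
\item Let $D$ be simply connected, $\varphi\in C(\overline D)$ harmonic in $D$,
and $u$ a solution near $\overline D$. If $[u]\le e^\varphi$ on $\p D$, then
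$[u]\le2e^\varphi$ in $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) restates \eqref{sys}. For (2) take $\psi=(1-A_F)^{-1}e_j$, and for (3)
take $\psi=(1-A_F)^{-1}(0,\p^{-1}(e^{-\bar F}h))$. For (4), write
$\varphi=\re F$ and let $m=\sup_D|\psi_F(u)|<\infty$. The maximum principle
applied to $\alpha_1,\alpha_2$ gives $|\alpha_j|\le1+m/100$. Hence
$m\le1+m/50$.
\end{proof}

\subsection{Recognition of point evaluations}

\begin{prop}\label{point}
Let $N\subset\C$ be compact with connected complement, and let
$K_0\subset B_{2\rho}\setminus N$ be compact and convex. Let $\ell$ be a
real-linear, real-valued functional on the polynomials in $z$. Suppose that a
linear functional $\mu\neq0$ on $\mathcal N$ has the following properties.
\begin{enumerate}
\item[(i)] $|\mu(u)|\le C_0\exp(\ell(F)+\sup_N|F|)$ whenever $F$ is a
polynomial, $u\in\mathcal N$, and $[u]\le e^{\re F}$ in $B_{2\rho}$.
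\item[(ii)] $|\mu(u)|\le C\sup_{K_0}|u|$ for all $u\in\mathcal N$.
\end{enumerate}
Then $\mu(u)=a\,u(\kappa)+b\,\db u(\kappa)$ for some $\kappa\in K_0$ and
$a,b\in\C$.
\end{prop}

\begin{proof}
Call a compact convex set $K\subset K_0$ a \emph{carrier} if, for each
neighbourhood $U$ of $K$, we have $|\mu(u)|\le C_U\sup_U|u|$ on $\mathcal N$.
By (ii), $K_0$ is a carrier. Fix a convex open set $D_0$ with
$K_0\subset D_0\Subset B_{2\rho}\setminus N$.

Let $K$ be a carrier, and let $D$ be convex and open with
$K\subset D\subset D_0$. By the Hahn--Banach theorem, $\mu$ is represented on
$\mathcal N$ by a measure with compact support in $D$. We fix such a measure
and use it to define $\mu(u)$ for all solutions in $D$. For $F$ holomorphic in
$D$ put
\[
m(F)=\sup\{|\mu(u)|: u\text{ is a solution in }D,\ [u]\le e^{\re F}\}<\infty .
\]

\emph{Step 1. Approximation of the weight.}
We say that polynomials $F_n$ \emph{approximate} $F$ if $F_n\to F$ locally
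uniformly in $D$ and $F_n\to0$ uniformly on $N$. Such sequences exist by
Runge's theorem, because $N\cup Q$ has connected complement for every compact
convex $Q\subset D$. There are two cases.

(a) There are $C$ and a compact $Q\subset D$ such that
$|\ell(P)|\le C\sup_{Q\cup N}|P|$ for all polynomials $P$. Then
$\lambda(F)=\lim\ell(F_n)$ exists and is independent of the approximating
sequence. It is real-linear, and $|\lambda(F)|\le C\sup_D|F|$.

(b) There is no such bound. Then some sequence $P_n$ approximating $0$ has
$\ell(P_n)\to-\infty$. Adding a subsequence of it, we can approximate any $F$
with $\ell(F_n)\to-\infty$. In this case we put $\lambda\equiv-\infty$.

In either case, let $F_n$ approximate $F$ with $\ell(F_n)\to\lambda(F)$.
Lemma \ref{wt}(2), applied on $B_{2\rho}$, gives $u_n\in\mathcal N$ with
$|\psi_{F_n}(u_n)-e_j|\le1/99$. These functions are locally uniformly bounded
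in $D$, so a subsequence converges in $C^1_{loc}(D)$. By (i), the limit
$u_{F,j}$ is a solution in $D$ with
\begin{equation}\label{good}
|\psi_F(u_{F,j})-e_j|\le1/99,\qquad |\mu(u_{F,j})|\le2C_0e^{\lambda(F)} .
\end{equation}

\emph{Step 2. A bound which is independent of $D$.}
Let $u$ be a solution in $D$ with $|\psi_F(u)|\le1$, and take
$\alpha_1,\alpha_2$ from Lemma \ref{wt}(1). As $|\alpha_j|\le1.01$, we can
write $2+\alpha_1=e^{Y_1}$ and $2+\bar\alpha_2=e^{Y_2}$ with $Y_j$ holomorphic
and $|Y_j|\le2$. Put
\[
\tilde u=u-u_{F+Y_1,1}-u_{F+Y_2,2}+2u_{F,1}+2u_{F,2}.
\]
By \eqref{good}, $\psi_F(u_{F+Y_j,j})$ differs from $(2+\alpha_j)e_j$ by at
most $3.01/99$. Hence $|\psi_F(\tilde u)|\le1/100+10.02/99<1/2$. With
$\Lambda=\sup_{|Y|\le2}e^{\lambda(F+Y)}$, we obtain
$m(F)\le m(F)/2+12C_0\Lambda$, that is,
\begin{equation}\label{mL}
m(F)\le24C_0\Lambda .
\end{equation}
Since $\mu\ne0$ on $\mathcal N$, we have $m(0)>0$, which rules out case (b).

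Now let $Y$ be bounded and holomorphic in $D$. By \eqref{mL} and (a), there is
$C'$ such that
\[
m(0)\,e^{t\inf_D\re Y}\le m(tY)\le C'e^{t\lambda(Y)},\qquad t>0.
\]
Letting $t\to\infty$, and doing the same for $-Y$, we find
\begin{equation}\label{mean}
\inf_D\re Y\le\lambda(Y)\le\sup_D\re Y .
\end{equation}
Therefore \eqref{mL} gives
\begin{equation}\label{key}
m(F)\le C_1e^{\lambda(F)},\qquad C_1=24e^2C_0 ,
\end{equation}
and $C_1$ depends neither on $K$ nor on $D$.

Define $\kappa\in\C$ by $\lambda(\zeta z)=\re(\zeta\kappa)$ for all
$\zeta\in\C$. A sequence that approximates $\zeta z$ for $D_0$ also does so for
$D$, so $\kappa$ is independent of $K$ and $D$. By \eqref{mean} and convexity,
$\kappa$ belongs to every carrier. Also by \eqref{mean},
$\lambda(\zeta(z-\kappa))=0$.

\emph{Step 3. Cutting a carrier.}
Let $|\zeta|=1$ and $t=\re\zeta(z-\kappa)$. We claim that $K\cap\{t\le0\}$ is a
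carrier. Given a neighbourhood $U$ of this set, choose $D$ and $\e>0$ so that
$D\cap\{t<3\e\}\Subset U$. Let $\vartheta=\vartheta(t)$ be smooth, equal to $1$
for $t\le\e$ and to $0$ for $t\ge2\e$.

Take $u\in\mathcal N$ with $\sup_U|u|\le1$. The function
$h=(\p\db-V)(\vartheta u)$ on $D$ is supported in $\{\e\le t\le2\e\}$, and
$|h|\le C$ by interior estimates. Lemma \ref{wt}(3) gives $s_n$ with
\[
(\p\db-V)s_n=h,\qquad [s_n]\le Ce^{n(t-\e)}\quad\text{in }D,\qquad n\ge0.
\]
Then $u_n=\vartheta u-s_n$ is a solution in $D$, and
\[
[u_0]\le C,\qquad [u_{n+1}-u_n]\le Ce^{n(t-\e)},\qquad
[u-u_n]\le C_ue^{n(t-\e)} .
\]
Only the last constant depends on $u$. That bound holds because
$(1-\vartheta)u$ is supported in $\{t\ge\e\}$. Apply \eqref{key} with
$F=n\zeta(z-\kappa)$. It shows that $\mu(u_n)\to\mu(u)$ and that
$|\mu(u)|\le C+C\sum_ne^{-n\e}$. This proves the claim.

\emph{Step 4. Conclusion.}
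Cutting with $\zeta=\pm1,\pm i$, we see that $\{\kappa\}$ is a carrier. Apply
\eqref{key} with $F=0$ and with $D$ a disc shrinking to $\kappa$. We get
$|\mu(u)|\le C_1[u](\kappa)$ for all $u\in\mathcal N$, as required.
\end{proof}

\section{Continuation of a matching}

Throughout this section we are in the setting of Theorem \ref{T4}.

\subsection{The matched region}
Let $\Phi_0:U_1\to U_2$ be the given matching. For $\phi\in C_0^\infty(U_1)$ we
have $\phi=G_1L_1\phi=(G_2\Phi_{0*}L_1\phi)\circ\Phi_0$ on $U_1$. Applying
$L_2$ gives $L_2(\phi\circ\Phi_0^{-1})=\Phi_{0*}L_1\phi$, so $\Phi_0$
intertwines $L_1$ and $L_2$. In two dimensions this means exactly that $\Phi_0$
is conformal and carries $q_1dA_1$ to $q_2dA_2$.

Fix a disc $U_0\Subset U_1$ and put
\[
u_1^f=G_1f,\qquad u_2^f=G_2\Phi_{0*}f,\qquad f\in C_0^\infty(U_0).
\]
Consider the pairs $(p_1,p_2)$ for which there is a diffeomorphism $\varphi$
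between neighbourhoods, with $\varphi(p_1)=p_2$, which intertwines $L_1$ and
$L_2$ and satisfies $u_1^f=u_2^f\circ\varphi$ for all $f$. By Lemma \ref{jets}
the functions $u_j^f$ separate points. Hence these pairs form the graph of a
diffeomorphism $\Phi$ between open sets, and $\Phi$ extends $\Phi_0$. Let
$\Omega_1$ be the component of its domain that contains $U_1$, and let
$\Omega_2=\Phi(\Omega_1)$.

The map $\Phi:\Omega_1\to\Omega_2$ is a matching. Indeed, for
$h\in C_0^\infty(\Omega_1)$ the function $v=G_1h-(G_2\Phi_*h)\circ\Phi$ solves
$L_1v=0$ in $\Omega_1$. It vanishes on $U_0$, because
$\langle v,f\rangle=\langle u_1^f-u_2^f\circ\Phi,h\rangle=0$. Hence $v=0$.

\begin{prop}\label{local}
Let $\mathcal D\subset\Omega_1$ be an open disc in some smooth chart, and let
$p_1$ be a point of its boundary circle. Suppose that, near $p_1$, the map
$\Phi|_{\mathcal D}$ is the restriction of a diffeomorphism $\Psi$ from a
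neighbourhood of $p_1$ onto a neighbourhood of $p_2=\Psi(p_1)\in M_2$. Then
$p_1\in\Omega_1$ and $\Phi(p_1)=p_2$.
\end{prop}

The proof occupies the rest of this section. If $p_1\in\Omega_1$ or
$p_2\in\Omega_2$, the assertion follows by continuity. So we may assume that
$p_1\notin\overline U_0$ and $p_2\notin\Phi(\overline U_0)$.

The differential $d\Psi(p_1)$ is conformal. We can therefore choose isothermal
coordinates $z$ at $p_1$ and $w$ at $p_2$ such that $\Psi(z)=z+O(|z|^2)$ and
the negative real axis is the inner normal of $\mathcal D$. The equation
$L_ju=0$ becomes $\p\db u=V_ju$. Put
\[
\Sigma(\alpha)=\{z\ne0:|\arg(-z)|\le\alpha\},\qquad \Sigma=\Sigma(\pi/4).
\]
Choose $\rho$ so small that the following hold in both charts.
\begin{itemize}
\item Condition \eqref{rho} is satisfied, and $\overline B_{4\rho}$ is disjoint
from $\overline U_0$, respectively $\Phi(\overline U_0)$.
\item The maps $\Psi^{\pm1}$ are defined on $B_{4\rho}$, and their differentials
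are within $1/100$ of the identity.
\item On $\Sigma(\pi/3)\cap B_{4\rho}$ they coincide with $\Phi^{\pm1}$, and
hence are holomorphic.
\end{itemize}
These conditions are symmetric in the two surfaces. From now on $\mathcal N$ is
the space of solutions of $L_1u=0$ in $B_{2\rho}$.

\subsection{Transfer of local solutions}

\begin{lemma}\label{transfer}
Let $K\subset M_1\setminus\{p_1\}$ be compact. There are $\delta>0$ and $C$
with the following property. For each $f\in L^2(K)$ there is a unique solution
$Pf$ of $L_2v=0$ in $B_\delta$ such that
\[
Pf=(G_1f)\circ\Psi^{-1}\quad\text{on }\Sigma\cap B_\delta,
\]
and $\sup|Pf|\le C\|f\|_{L^2}$. The same holds with the two surfaces exchanged.
\end{lemma}

\begin{proof}
Uniqueness, and hence linearity of $P$, follows from unique continuation. Let
$\|f\|_{L^2}=1$, and take $r<\rho/2$ with $\overline B_{3r}\cap K=\emptyset$.

We first approximate $G_1f$ by the duality argument of \cite{RS}. For
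$h\in L^2(B_{3r})$, the function $G_1h$ is a solution in the connected set
$M_1\setminus\overline B_{3r}$. By \eqref{small}, with
$\sigma=(1-\theta)/\theta$ and any $n\ge0$,
\[
|\langle G_1f,h\rangle|\le C\|G_1h\|_{L^2(K)}
\le C\big(e^{\sigma n}\|G_1h\|_{L^2(U_0)}+e^{-n}\|h\|_{L^2}\big).
\]
The Hahn--Banach theorem in $L^2(U_0)\oplus L^2(B_{3r})$ and the symmetry of
$G_1$ now give $f_n\in L^2(U_0)$ with
\[
\|f_n\|_{L^2}\le Ce^{\sigma n},\qquad
\|G_1f-G_1f_n\|_{L^2(B_{3r})}\le Ce^{-n}.
\]

Put $v_n=G_2\Phi_*(f_{n+1}-f_n)$, which is a solution in $B_{2\rho}$. By
interior estimates, $[v_n]\le Ce^{\sigma n}$ on $\overline B_r$. On
$\Sigma\cap\overline B_r$ it equals $(G_1(f_{n+1}-f_n))\circ\Psi^{-1}$, and so
$[v_n]\le Ce^{-n}$ there. Apply Lemma \ref{wt}(4) on the sector
$\{0<|w|<r,\ |\arg w|<3\pi/4\}$ with
\[
\varphi=-n+cn\re\sqrt w,\qquad c\sqrt r\cos(3\pi/8)=\sigma+1 .
\]
We obtain $|v_n|\le Ce^{-n/2}$ in $B_\delta$, where $\delta=1/(4c^2)$. The sum
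$Pf=G_2\Phi_*f_0+\sum_n v_n$ has the required properties.
\end{proof}

Let $\mathcal A=B_\rho\setminus\overline B_{\rho/2}$. From now on $P$ is the
operator for $K=\overline{\mathcal A}$, and its radius is
$\delta_0\le\rho/4$. Take $\chi_1\in C_0^\infty(B_\rho)$ equal to $1$ near
$\overline B_{\rho/2}$, and define
\[
Tu=PL_1(\chi_1u),\qquad u\in\mathcal N .
\]
Since $G_1L_1(\chi_1u)=\chi_1u$, the function $Tu$ is the unique solution of
$L_2v=0$ in $B_{\delta_0}$ such that
\begin{equation}\label{Tsector}
Tu=u\circ\Psi^{-1}\quad\text{on }\Sigma\cap B_{\delta_0}.
\end{equation}
In particular $Tu_1^f=u_2^f$. We can repeat the construction with a cut-off
supported in $B_{\e'/2}$. By uniqueness, for each $\e'\in(0,\rho)$ there is
$\delta'>0$ such that
\begin{equation}\label{Tnear}
\sup_{B_{\delta'}}|Tu|\le C\sup_{B_{\e'}}|u|,\qquad u\in\mathcal N .
\end{equation}

\subsection{An estimate by a slit annulus}
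Fix $r=\delta_0/2$, and let $\Gamma=\{|w|=r,\ |\arg(-w)|\ge\pi/8\}$. The next
lemma is where the transfer in the opposite direction is used.

\begin{lemma}\label{slit}
There are $\e>0$ and $C$ such that, with
\[
N=\{\e\le|z|\le\rho,\ |\arg(-z)|\ge\pi/40\},
\]
we have $\sup_\Gamma[Tu]\le C\sup_N|u|$ for all $u\in\mathcal N$.
\end{lemma}

\begin{proof}
Choose an open set $W$ with
$\Gamma\subset W\Subset B_{\delta_0}\setminus(\Sigma(\pi/10)\cup\{0\})$. Apply
Lemma \ref{transfer} with the surfaces exchanged and $K=\overline W$. It gives
an operator $P'$, whose values are solutions of $L_1v=0$ in a disc $B_{3\e}$.
We may assume $3\e<\rho/2$. Let $\Sigma'$ be the interior of
$\Sigma(\pi/20)\cap B_\rho$, and put
\[
O=\mathcal A\cup\Sigma'\cup B_{3\e}.
\]
For $h\in C_0^\infty(W)$ we define a solution $v$ of $L_1v=0$ in $O$ in three
pieces.
\begin{itemize}
\item On $\mathcal A$, let $v$ be the $L^2$ function with
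$\langle v,f\rangle=\langle Pf,h\rangle$ for all $f\in L^2(\mathcal A)$. It is
a solution because $PL_1\phi=0$ for $\phi\in C_0^\infty(\mathcal A)$. Indeed,
$G_1L_1\phi=\phi$ vanishes near $0$.
\item On $\Sigma'$, let $v=(G_2h)\circ\Phi$. It is a solution because
$\Phi(\Sigma')\subset\Sigma(\pi/10)$ does not meet $W$.
\item On $B_{3\e}$, let $v=P'h$.
\end{itemize}
The last two pieces agree on their overlap by the definition of $P'$. To
compare the first two, let $f\in C_0^\infty(\mathcal A\cap\Sigma')$. Then
$G_2\Phi_*f$ is a solution in $B_{\delta_0}$. As $\Phi$ is a matching, it
equals $(G_1f)\circ\Psi^{-1}$ on $\Sigma\cap B_{\delta_0}$. Thus
$Pf=G_2\Phi_*f$, and $\langle Pf,h\rangle=\langle(G_2h)\circ\Phi,f\rangle$. So
$v$ is well defined, and $\|v\|_{L^2(O)}\le C\|h\|_{L^2}$.

The set $B_\rho\setminus O$ is a compact subset of the interior of $N$. Choose
$\chi_2\in C_0^\infty(\operatorname{int}N)$ equal to $1$ near it. Then
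$(\chi_1-\chi_2)u\in C_0^\infty(O)$, and therefore
\[
\langle Tu,h\rangle=\langle v,L_1(\chi_1u)\rangle=\langle v,L_1(\chi_2u)\rangle .
\]
By interior estimates, the right side is at most $C\|h\|_{L^2}\sup_N|u|$ in
modulus. Hence $\|Tu\|_{L^2(W)}\le C\sup_N|u|$. Interior estimates for $Tu$
finish the proof.
\end{proof}

\subsection{Proof of Proposition \ref{local}}
Choose a continuous function $0\le\eta\le1$ on $\p B_r$ such that $\eta$ is
supported in $\Sigma$ and $1-\eta$ is supported in $\Gamma$. Let $F$ be a
polynomial, and let $u\in\mathcal N$ satisfy $[u]\le e^{\re F}$. On
$\Sigma\cap\p B_r$ we have $[Tu]\le2e^{\re F\circ\Psi^{-1}}$, by
\eqref{Tsector} and because $\Psi^{-1}$ is holomorphic there. On $\Gamma$ we
have $[Tu]\le Ce^{\sup_N|F|}$ by Lemma \ref{slit}. Taking a geometric mean,
\[
[Tu]\le C\exp\big(\eta\re F\circ\Psi^{-1}+\sup\nolimits_N|F|\big)
\quad\text{on }\p B_r .
\]
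Let $\ell_w(F)$ be the Poisson integral of $\eta\re F\circ\Psi^{-1}$ at
$w\in B_r$. It is real-linear in $F$, and Lemma \ref{wt}(4) gives
\[
|Tu(w)|\le2C\exp\big(\ell_w(F)+\sup\nolimits_N|F|\big).
\]
This is hypothesis (i) of Proposition \ref{point} for the functional
$\mu_w(u)=Tu(w)$. For $w$ near $0$, hypothesis (ii) holds by \eqref{Tnear},
with $K_0=\overline B_{\e'}$ and any fixed $\e'<\e$. The complement of $N$ is
connected. Finally $\mu_w\ne0$, since $\mu_w(u_1^f)=u_2^f(w)$ and
Lemma \ref{jets} applies on $M_2$. We conclude that
\[
\mu_w(u)=a\,u(\kappa)+b\,\db u(\kappa).
\]
The same argument in the coordinates $\bar z,\bar w$ gives
$\mu_w(u)=a'u(\kappa')+b'\p u(\kappa')$. Comparing the two formulas by
Lemma \ref{jets}, we find $\kappa=\kappa'$ and $b=b'=0$. Thus, for $w$ near
$0$,
\begin{equation}\label{comp}
u_2^f(w)=a(w)\,u_1^f(\kappa(w)),\qquad f\in C_0^\infty(U_0),
\end{equation}
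where $a(w)\ne0$ and $\kappa(w)$ are uniquely determined. Since $\e'$ is
arbitrary, $\kappa(w)\to0=\kappa(0)$ as $w\to0$.

By Lemma \ref{jets}, choose $f_0,f_1$ with $u_1^{f_0}(0)=1$ and
$u_1^{f_1}=z+O(|z|^2)$. Then $\xi=u_1^{f_1}/u_1^{f_0}$ is a local
diffeomorphism at $0$, and $\xi\circ\kappa=u_2^{f_1}/u_2^{f_0}$. It follows
that $\kappa$, and then $a$, are smooth near $0$. On $\Sigma$ we have
$\kappa=\Psi^{-1}$ and $a=1$. So $d\kappa(0)$ is the identity, and $a(0)=1$.

For fixed $w$, the functional
$\phi\mapsto(\p\db-V_2)(a\cdot\phi\circ\kappa)(w)$ annihilates every $u_1^f$.
By Lemma \ref{jets} it is a multiple of
$\phi\mapsto((\p\db-V_1)\phi)(\kappa(w))$. Its coefficient of $\p^2\phi$ is
$a\,\p\kappa\,\db\kappa$, which must therefore vanish. Hence $\kappa$ is
holomorphic near $0$, and the functional equals
\[
a|\kappa'|^2\,\p\db\phi+\kappa'\,\db a\,\p\phi
+\overline{\kappa'}\,\p a\,\db\phi+(\p\db a-V_2a)\phi .
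\]
The first order terms must vanish, so $a=1$. Comparing the remaining terms
gives $V_2=|\kappa'|^2V_1\circ\kappa$. Thus $\kappa^{-1}$ intertwines $L_1$ and
$L_2$. By \eqref{comp}, $(p_1,p_2)$ is one of the pairs considered in \S4.1. As
$p_1\in\overline\Omega_1$, it lies in the component $\Omega_1$. \qed

\section{Uniqueness of inverse scattering}

\subsection{Proof of Theorem \ref{T4}}
By \S4.1 it remains to show that the graph of $\Phi:\Omega_1\to\Omega_2$ is
closed. Let $(p_1,p_2)\in M_1\times M_2$ belong to its closure. Then
$u_1^f(p_1)=u_2^f(p_2)$ for all $f$.

Regard $u_j^f$ as a map into $\C=\R^2$. By Lemma \ref{jets}, its Jacobian at
$p_j$ is a non-zero real quadratic form in $f$. So there is one $f$ for which
both Jacobians are non-zero. For this $f$, the map
$\Psi=(u_2^f)^{-1}\circ u_1^f$ is a diffeomorphism between connected coordinate
neighbourhoods $W_1$ of $p_1$ and $W_2$ of $p_2$. The set
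\[
X=\{p\in W_1\cap\Omega_1:\Phi(p)\in W_2\}
\]
is open and non-empty, and $\Phi=\Psi$ on $X$.

Suppose $X\ne W_1$. Take a point of $X$ close to $W_1\cap\p X$, and the largest
coordinate disc in $X$ centred there. Its boundary contains a point
$p\in W_1\setminus X$. Proposition \ref{local} gives $p\in\Omega_1$ and
$\Phi(p)=\Psi(p)\in W_2$, a contradiction. Hence $X=W_1$, and
$\Phi(p_1)=p_2$. \qed

\subsection{Proof of Theorem \ref{T3}}
Take $\Phi$ from Theorem \ref{T4}. It is conformal, and it preserves area
because $E\ne0$. Hence it is a Riemannian isometry $\Omega_1\to\Omega_2$. Let
$d_j$ be the distance on $M_j$. All paths below are piecewise smooth.

Let $p\in\Omega_1$, and suppose that the closed ball of radius $\e$ about $p$
in $M_1$ is compact. Then every path in $M_2$ from $\Phi(p)$ of length less
than $\e$ stays in $\Omega_2$. Indeed, up to a first exit time its preimage
stays in that compact ball, and the graph of $\Phi$ is closed. It follows that
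\begin{equation}\label{lip}
d_1(p,p')\le d_2(\Phi(p),\Phi(p'))\quad
\text{if }p'\in\Omega_1\text{ and }d_2(\Phi(p),\Phi(p'))<\e .
\end{equation}

Let $Z$ be the set of points $p\in M_1\setminus\Omega_1$ for which there is a
path $c_p:[0,1]\to M_1$ with $c_p([0,1))\subset\Omega_1$ and $c_p(1)=p$. Fix
such a path for each $p\in Z$. As $t\to1$, the point $\Phi(c_p(t))$ has a limit
$\iota(p)\in\overline M_2$. Since the graph is closed, $\iota(p)\notin M_2$. If
$\iota(p)=\iota(p')$, then \eqref{lip} gives $d_1(c_p(t),c_{p'}(t))\to0$, so
$p=p'$. By (H-1), $Z$ is therefore countable.

Two points outside a countable subset of a surface can be joined by a path
which avoids that subset and has length arbitrarily close to their distance. To
see this, take an almost minimizing polygon with short sides and with vertices
outside the subset. Then replace each side by a suitable one among the
uncountably many nearby circular arcs with the same endpoints.

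A path which starts in $\Omega_1$ and avoids $Z$ cannot leave $\Omega_1$. Thus
$\Omega_1=M_1\setminus Z$. In the same way, $M_2\setminus\Omega_2$ is
countable. Consequently $\Omega_j$ is dense in $\overline M_j$, and its
intrinsic distance is $d_j$. So $\Phi$ extends to an isometry
$\overline M_1\to\overline M_2$. Since the original graph is closed,
$M_1\cap\Phi^{-1}(M_2)=\Omega_1$. The last assertion of the theorem follows
from Lemma \ref{cusp}. \qed

\subsection{Singular points. Proof of Theorems \ref{T1} and \ref{T2}}
By Lemma \ref{cusp} or Lemma \ref{reg}, the identity map of the observed end is
a matching at the energy $E=\frac14+k^2\ne0$. Theorem \ref{T3} extends it to an
isometry $\Phi:\mathcal M^{(1)}\to\mathcal M^{(2)}$ of metric spaces. This map
is a Riemannian isometry outside a finite set, and so it preserves area.

In \eqref{cone}, $r$ is the distance to $p$. The ball of radius $r$ about $p$
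therefore has area $\pi\sqrt{C_p}\,r^2(1+o(1))$. The same formula holds at a
non-singular point if we put $C_p=1$. Hence $C^{(1)}_p=C^{(2)}_{\Phi(p)}$ for
every $p$, which proves (1) and the first part of (2).

Near a singular point, $\Phi$ preserves $r$, and hence also $\nabla r=\p_r$. So
it has the form $(r,\theta)\mapsto(r,\Theta(\theta))$, and
\[
1+h_p^{(1)}(r,\theta)
=\big(1+h^{(2)}_{\Phi(p)}(r,\Theta(\theta))\big)\,\Theta'(\theta)^2 .
\]
Letting $r\to0$ gives $\Theta'=\pm1$, that is,
$\Theta(\theta)=\beta\pm\theta$. As $\Phi$ is the identity on the observed end,
it preserves the orientation defined by that end. This fixes the sign. \qed

\begin{remark}
Theorem \ref{T4} also gives a counterpart of \cite{CLT} with local interior
data. Let $M_j$ be the interiors of compact surfaces with boundary, with
coefficients smooth up to the boundary. Suppose that the Dirichlet problems for
$L_j$ are uniquely solvable, and let $G_j$ be their solution operators. Then
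every matching extends to a conformal diffeomorphism $M_1\to M_2$ which carries
$q_1dA_1$ to $q_2dA_2$. Indeed, all $u_j^f$ vanish on the boundary, while by
Lemma \ref{jets} they have no common zero in the interior. Hence no point of
$M_j$ is a limit of points whose partners tend to the boundary. The graph being
closed, each $\Omega_j$ is closed in $M_j$, and so equals $M_j$.
\end{remark}

\begin{remark}
In Theorem \ref{T2}, as in \cite[Theorem 1.2]{IKL}, the metric of the observed
regular end is assumed to be known. Our argument needs an open set to start
from. It does not decide whether this assumption can be removed at a single
energy.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bu} A. L. Bukhgeim, \emph{Recovering a potential from Cauchy data in
the two-dimensional case}, J. Inverse Ill-Posed Probl. 16 (2008), 19--33.

\bibitem{CLT} C. I. C\^arstea, T. Liimatainen and L. Tzou, \emph{The Calder\'on
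problem on Riemannian surfaces and of minimal surfaces}, arXiv:2406.16944.

\bibitem{CJLT} L. Chen, Y. Jiang, H. Liu and L. Tao, \emph{Determining
Schr\"odinger potentials on Riemannian manifolds}, arXiv:2609.18711.

\bibitem{DKN} T. Daud\'e, N. Kamran and F. Nicoleau, \emph{Inverse scattering
at fixed energy on asymptotically hyperbolic Liouville surfaces},
arXiv:1409.6229.

\bibitem{GST} C. Guillarmou, M. Salo and L. Tzou, \emph{Inverse scattering at
fixed energy on surfaces with Euclidean ends}, arXiv:1004.0315.

\bibitem{GT} C. Guillarmou and L. Tzou, \emph{Calder\'on inverse problem with
partial data on Riemann surfaces}, Duke Math. J. 158 (2011), 83--120.

\bibitem{IUY} O. Imanuvilov, G. Uhlmann and M. Yamamoto, \emph{Partial Cauchy
data for general second order elliptic operators in two dimensions}, Publ. Res.
Inst. Math. Sci. 48 (2012), 971--1055.

\bibitem{IK} H. Isozaki and Y. Kurylev, \emph{Introduction to spectral theory
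and inverse problem on asymptotically hyperbolic manifolds}, MSJ Memoirs 32,
2014. Theorem numbers are as quoted in \cite{IKL}.

\bibitem{IKL} H. Isozaki, Y. Kurylev and M. Lassas, \emph{Conic singularities,
generalized scattering matrix, and inverse scattering on asymptotically
hyperbolic surfaces}, J. Reine Angew. Math. 724 (2017), 53--103. Numbering
follows arXiv:1108.1577.

\bibitem{IL} H. Isozaki and M. Lassas, \emph{Inverse scattering on non-compact
manifolds with general metric}, arXiv:2004.06431.

\bibitem{JS} M. Joshi and A. S\'a Barreto, \emph{Inverse scattering on
asymptotically hyperbolic manifolds}, Acta Math. 184 (2000), 41--86.

\bibitem{LLS} M. Lassas, T. Liimatainen and M. Salo, \emph{The Poisson
embedding approach to the Calder\'on problem}, Math. Ann. 377 (2020), 19--67.

\bibitem{LU} M. Lassas and G. Uhlmann, \emph{On determining a Riemannian
manifold from the Dirichlet-to-Neumann map}, Ann. Sci. \'Ecole Norm. Sup. 34
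(2001), 771--787.

\bibitem{LL} J. Le Rousseau and G. Lebeau, \emph{On Carleman estimates for
elliptic and parabolic operators. Applications to unique continuation and
control of parabolic equations}, ESAIM Control Optim. Calc. Var. 18 (2012),
712--747.

\bibitem{OA} OpenAI, \emph{Smooth anisotropic uniqueness in the Calder\'on
problem from one boundary patch}, preprint, September 2026,
github.com/openai/math.

\bibitem{RS} A. R\"uland and M. Salo, \emph{Quantitative Runge approximation
and inverse problems}, Int. Math. Res. Not. (2019), 6216--6234.

\bibitem{SB} A. S\'a Barreto, \emph{Radiation fields, scattering, and inverse
scattering on asymptotically hyperbolic manifolds}, Duke Math. J. 129 (2005),
407--480.

\end{thebibliography}
\end{document}
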